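\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ml}{\frac{1}{2}\log}
\newcommand{\mml}{\frac{m}{2}\log}
\newcommand{\de}{\,\frac{d\eps}{\eps}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\numberwithin{equation}{section}

\title{Wave Equations with Log-Lipschitz Coefficients:\\ a Proof by the Heat Flow}
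\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Colombini and M\'etivier on second
order strictly hyperbolic operators whose principal coefficients are
Log-Lipschitz in all variables: the Cauchy problem is well posed on a strip,
with a loss of derivatives linear in time, and local existence and uniqueness
hold. The solution and the coefficients are both smoothed by the heat flow,
and the classical energy inequality is integrated over the heat parameter.
One commutator appears, and Duhamel's formula gives it explicitly. No dyadic
decomposition and no paradifferential calculus are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with strictly hyperbolic equations
\begin{equation}\label{maineq}
Lu:=\sum_{j,k=0}^n\D_{y_j}(a_{j,k}\D_{y_k}u)
+\sum_{j=0}^n\{b_j\D_{y_j}u+\D_{y_j}(c_ju)\}+du=f
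\end{equation}
in which the $a_{j,k}$ are only Log-Lipschitz (LL). This means that
\begin{equation}\label{LL}
|a(y)-a(y')|\le C\,|y-y'|\,\ell(|y-y'|),\qquad \ell(\eps):=1+|\log\eps| .
\end{equation}
The least admissible $C$ is written $\|a\|_{LL}$.

The subject begins with F.~Colombini, E.~De Giorgi and S.~Spagnolo
\cite{CGS}. For the principal part $\D_t^2-\sum\D_{x_j}a_{j,k}\D_{x_k}$ with
LL coefficients depending on $t$ alone, they proved well-posedness with a
loss of derivatives, which cannot in general be avoided \cite{CC}.
F.~Colombini and N.~Lerner \cite{CL} allowed the coefficients to depend on
$x$ as well. They used a dyadic decomposition and estimated the commutators
for all pairs of blocks; see \cite{CF} for a later use of this method.

The general operator \eqref{maineq}, which is needed for local questions,
was treated by F.~Colombini and G.~M\'etivier \cite{CM}. Their proof builds a
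paradifferential calculus with LL coefficients, covering remainders,
commutators, adjoints, products, positivity and regularization in time. It
then identifies weak and strong solutions by a separate argument. The
extension to first order systems in \cite{CDFM} is also paradifferential.

Our purpose is to prove the theorems of \cite{CM}, with their full hypotheses
and conclusions, by elementary means. The central one is the global
Theorem~\ref{mainthm} below. We first state its local consequences.

\begin{ass}\label{assl}
On a neighborhood $\Omega$ of a point $\underline y$, the $a_{j,k}=a_{k,j}$
are real and LL, the $b_j$ and $c_j$ are of class $C^\alpha$ with
$\frac12<\alpha<1$, and $d$ is bounded. The function $\vp$ is smooth,
$\vp(\underline y)=0$, $d\vp\ne0$, and $L$ is strictly hyperbolic in the
direction $d\vp$.
\end{ass}

Put $\Sigma=\{\vp=0\}$, $\Omega_+=\Omega\cap\{\vp>0\}$ and
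$X_\Sigma=\sum a_{j,k}(\D_{y_k}\vp)\D_{y_j}$. Sobolev spaces on open sets are
defined by restriction. If $u\in H^s(\Omega_+)$ with $s>1-\alpha$, then $Lu$
is a well defined distribution. If also $Lu\in L^2$, then $u$ and
$X_\Sigma u$ have traces on $\Sigma$ (see Sections~\ref{meaning}
and~\ref{local}). One can therefore pose the problem
\begin{equation}\label{CP}
Lu=f,\qquad u_{|\Sigma}=u_0,\qquad (X_\Sigma u)_{|\Sigma}=u_1 .
\end{equation}

\begin{theo}[Local existence]\label{Th1}
Let $s>1-\alpha$ and let $\omega$ be a neighborhood of $\underline y$ in
$\Sigma$. One can find $s'\in\,]1-\alpha,\alpha[$ and a neighborhood
$\Omega'$ of $\underline y$ such that \eqref{CP} has a solution in
$H^{s'}(\Omega'_+)$ whenever $u_0\in H^s(\omega)$, $u_1\in H^{s-1}(\omega)$
and $f\in L^2(\Omega'_+)$.
\end{theo}

\begin{theo}[Local uniqueness]\label{Th2}
Let $s>1-\alpha$. A solution $u\in H^s(\Omega_+)$ of \eqref{CP} with $f=0$
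and $u_0=u_1=0$ vanishes near $\underline y$.
\end{theo}

The proof rests on three observations.

First, the derivatives of $u$ are measured in spaces $H^{-s}$ of
\emph{negative} order. Such a norm is an average of the $L^2$ norms of the
regularizations $e^{\eps\Delta_x}\na u$, with weight $\eps^s$. So it is
enough to estimate the ordinary energy of a smoothed solution.

Second, suppose that the coefficients are smoothed by the space-time heat
flow, with the same $\eps$. The result is still a hyperbolic differential
operator, whose coefficients have Lipschitz constants $O(\ell(\eps))$, so the
classical energy inequality applies to it. The error is given by the
identity \eqref{Duh} and costs one factor $\ell(\eps)$ too. Differentiating
the weight $\eps^{\theta+\lambda t}$ in time absorbs both contributions.

Third, this computation applies as it stands to weak solutions. It therefore
gives uniqueness and continuity in time, and, by duality, existence.

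Several ingredients are borrowed. Tying the regularization of the
coefficients to the frequency is the idea of \cite{CGS}, and summing
localized energies with time dependent weights is that of \cite{CL}. The
system \eqref{syst}, the argument for the traces and the localization in
Section~\ref{local} follow \cite{CM}; they are proved again here. Commutators
with a heat semigroup were computed by Duhamel's formula by P.~Isett and
S.-J.~Oh \cite{IO} for the Euler equations, and by L.~Ambrosio and
D.~Trevisan \cite{AT} for continuity equations. The recent paper \cite{BCDJ}
uses the heat flow to propagate logarithmic regularity in transport
equations. The description of Sobolev norms by the heat flow and the duality
method are classical. What we add is the estimate of Proposition~\ref{comm}
and its use in place of the whole paradifferential calculus.

Section~2 contains the global statements, and Section~3 the two facts about
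the heat flow that we need. The global theorems are proved in Section~4 and
the local ones in Section~5.

\section{The problem on a strip}

Write $y=(t,x)$, $\D_j=\D_{x_j}$ and $\na=\na_x$. On $[0,T_0]\times\RR^n$ let
\begin{equation}\label{eq1}
\begin{aligned}
L={}&\D_ta_0\D_t+\sum_{j=1}^n(\D_ta_j\D_j+\D_ja_j\D_t)
-\sum_{j,k=1}^n\D_ja_{j,k}\D_k\\
&+b_0\D_t+\D_tc_0+\sum_{j=1}^n(b_j\D_j+\D_jc_j)+d ,
\end{aligned}
\end{equation}
and let $X=a_0\D_t+\sum a_j\D_j$. The coefficients $a_0$, $a_j$,
$a_{j,k}=a_{k,j}$ are real. For some $\alpha\in\,]\frac12,1[$ and positive
constants $A_{L^\infty}$, $A_{LL}$, $B$, $\delta_0$, $\delta_1$, we assume
\begin{gather}
\|a_0,a_j,a_{j,k}\|_{L^\infty}\le A_{L^\infty},\qquad
\|a_0,a_j,a_{j,k}\|_{LL}\le A_{LL},\label{cf1}\\
\|b_0,c_0,b_j,c_j\|_{C^\alpha}\le B,\qquad \|d\|_{L^\infty}\le B,\label{cf2}\\
a_0\ge\delta_0,\qquad
G:=\Big(a_{j,k}+\frac{a_ja_k}{a_0}\Big)_{1\le j,k\le n}\ge\delta_1\mathrm{Id}.
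\label{hyp}
\end{gather}
The $C^\alpha$ norm includes the $L^\infty$ norm. We extend the continuous
coefficients to $t\in\RR$, making them independent of $t$ for $t\le0$ and for
$t\ge T_0$. All the bounds are preserved, since $\eps\,\ell(\eps)$ is
increasing.

For $m\in\{-1,0,1\}$, the space $H^{\sigma+\mml}$ has the norm
$\|\la D\ra^\sigma(\log(2+|D|))^{m/2}w\|_{L^2}$, where
$\la\xi\ra=(1+|\xi|^2)^{1/2}$. Given $T\le T_0$, we put
$Q=\,]0,T[\,\times\RR^n$ and abbreviate $L^q([0,T];H^\sigma(\RR^n))$ to
$L^qH^\sigma$, and similarly for $C^0H^\sigma$.

\subsection{Meaning of the Cauchy problem}\label{meaning}

We start with the standard rule for products. It applies to bounded LL
functions, which belong to $C^\nu$ for every $\nu<1$.

\begin{lem}\label{prod}
Let $0<|\sigma|<\nu<1$ and $a\in C^\nu(\RR^N)$. Multiplication by $a$ is
bounded on $H^{\sigma+\mml}(\RR^N)$, with norm at most $C\|a\|_{C^\nu}$. The
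constant $C$ is locally uniform in $\sigma$.
\end{lem}

\begin{proof}
For $\sigma>0$ and $m=0$, use the equivalence
\[
\|w\|^2_{H^\sigma}\approx\|w\|^2_{L^2}
+\int_{|h|<1}\|w(\cdot+h)-w\|^2_{L^2}\,|h|^{-N-2\sigma}dh
\]
and the bound
$\|(aw)(\cdot+h)-aw\|_{L^2}\le\|a\|_{C^\nu}
(\|w(\cdot+h)-w\|_{L^2}+|h|^\nu\|w\|_{L^2})$.
Transposition gives the case $\sigma<0$. For a fixed small $\kappa>0$,
Plancherel's theorem gives
$\|w\|^2_{H^{\sigma-\ml}}\approx\int_0^\kappa\|w\|^2_{H^{\sigma-\mu}}d\mu$.
The case $m=-1$ follows, and then $m=1$ by transposition.
\end{proof}

The product is local, so it acts on $H^\sigma(Q)$ too. Let $\sigma<0$. Then
$L^2(Q)$ is dense in $L^2H^\sigma\subset H^\sigma(Q)$, so on $L^2H^\sigma$
the space-time product agrees with the product taken at fixed $t$. Also,
$t\mapsto a(t)w$ is continuous in $H^\sigma(\RR^n)$: this is clear for
$w\in L^2$, and extends to $w\in H^\sigma$ by density.

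Let now $\rho\in\,]1-\alpha,\alpha[$ and $u\in H^\rho(Q)$. By the lemma, all
the terms of $Lu$ are defined, and
\[
v:=Xu+c_0u\in H^{\rho-1}(Q).
\]
Put $r=1/a_0$ and $p=(a_1,\dots,a_n)/a_0$. Solving for $\D_tu$ and
substituting in \eqref{eq1}, we see that $v=Xu+c_0u$ and $Lu=f$ are together
equivalent to the following system for $U=(u,v)$, with $F=(0,f)$:
\begin{equation}\label{syst}
\D_tU=\cA U+\cB U+F,
\end{equation}
\begin{equation}\label{AB}
\begin{aligned}
\cA U&=\big(rv-p\cdot\na u,\ \ \dv(G\na u-pv)\big),\\
\cB U&=\big(\beta_0u,\ \ \beta_1v+\beta_2\cdot\na u+\dv(\beta_3u)+\beta_4u\big).
\end{aligned}
\end{equation}
Here, with $b=(b_1,\dots,b_n)$ and $c=(c_1,\dots,c_n)$,
\[
\beta_0=-rc_0,\quad\beta_1=-rb_0,\quad\beta_2=b_0p-b,\quad\beta_3=c_0p-c,
\quad\beta_4=rb_0c_0-d .
\]
The first four are of class $C^\alpha$, and $\beta_4$ is bounded.

We shall use two textbook properties of Sobolev spaces. The first is
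\begin{equation}\label{Horm}
z\in H^\rho(Q)\quad\Longleftrightarrow\quad
z,\ \D_tz,\ \D_1z,\dots,\D_nz\in H^{\rho-1}(Q).
\end{equation}
See \cite[Appendix B.2]{H} for a half-space, to which a partition of unity in
$t$ reduces the strip. The second \cite[Chapter 1]{LM} is
\begin{equation}\label{Lions}
z\in L^2H^\sigma,\quad\D_tz\in L^2H^{\sigma-1}
\quad\Longrightarrow\quad z\in C^0H^{\sigma-\frac12}.
\end{equation}

\begin{lem}\label{traces}
Let $\rho\in\,]1-\alpha,\alpha[$ and $u\in H^\rho(Q)$. Assume that
$Lu=f+g$ with $f\in L^1H^{\rho-1}$ and $g\in H^{\rho-1}(Q)$. Then
$u\in L^2H^\rho$ and $v,\D_tu\in L^2H^{\rho-1}$. If $g=0$, then moreover
$u\in C^0H^{\rho-\frac12}$ and $v,Xu\in C^0H^{\rho-\frac32}$.
\end{lem}

\begin{proof}
Since $\rho>0$, we have $H^\rho(Q)\subset L^2H^\rho$. Let
$V=v-\int_0^tf\,dt'\in H^{\rho-1}(Q)$. By \eqref{syst},
$\D_tV=z_0+\sum\D_jz_j$ with all the $z_j$ in $H^{\rho-1}(Q)$. Thus
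$\la D_x\ra^{-1}V$ and its first derivatives belong to $H^{\rho-1}(Q)$, and
\eqref{Horm} gives $\la D_x\ra^{-1}V\in L^2H^\rho$. Hence
$v\in L^2H^{\rho-1}$, and the first equation of \eqref{syst} gives the same
for $\D_tu$. If $g=0$, the second equation now shows that
$\D_tV\in L^2H^{\rho-2}$. Apply \eqref{Lions} to $u$ and to $V$, and note
that $c_0u\in C^0H^{\rho-1}$.
\end{proof}

Consequently the problem
\begin{equation}\label{Cauchy}
Lu=f,\qquad u_{|t=0}=u_0,\qquad Xu_{|t=0}=u_1
\end{equation}
makes sense as soon as $u\in H^\rho(Q)$ and $f\in L^1H^{\rho-1}$ for some
$\rho>1-\alpha$.

\subsection{Statement of the main results}

The next two theorems are Theorems 2.4 and 2.6 of \cite{CM}, in the numbering
of the first arXiv version.

\begin{theo}\label{Uniq}
Let $\rho>1-\alpha$. The only solution $u\in H^\rho(Q)$ of \eqref{Cauchy}
with $f=0$ and $u_0=u_1=0$ is $u=0$.
\end{theo}

\begin{defi}
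A function $w$ belongs to $\cC_{\sigma,\lambda}(T)$ when it belongs to
$C^0([0,t_0];H^{\sigma-\lambda t_0})$ for every $t_0\le T$. It belongs to
$\cL_{\sigma,\lambda}(T)$ when $\|w(t)\|_{H^{\sigma-\lambda t}}$ is
integrable on $[0,T]$, and to $\cH_{\sigma\pm\ml,\lambda}(T)$ when
$\|w(t)\|_{H^{\sigma-\lambda t\pm\ml}}$ is square integrable on $[0,T]$.
\end{defi}

\begin{theo}\label{mainthm}
Let $1-\alpha<\theta<\theta_1<\alpha$. There are positive constants $\lambda$
and $K$, depending only on $n$, $\alpha$, $\theta$, $\theta_1$ and the
constants in \eqref{cf1}--\eqref{hyp}, with the following property. Put
\[
T=\min\Big\{T_0,\frac{\theta_1-\theta}{\lambda}\Big\},\qquad
s(t)=\theta+\lambda t .
\]
Let $u_0\in H^{1-\theta}$, $u_1\in H^{-\theta}$ and $f=f_1+f_2$, where
$f_1\in\cL_{-\theta,\lambda}(T)$ and $f_2\in\cH_{-\theta-\ml,\lambda}(T)$.
Then \eqref{Cauchy} has exactly one solution such that
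\[
u\in\cC_{1-\theta,\lambda}(T)\cap\cH_{1-\theta+\ml,\lambda}(T),\qquad
\D_tu\in\cC_{-\theta,\lambda}(T)\cap\cH_{-\theta+\ml,\lambda}(T).
\]
For every $t\in[0,T]$,
\begin{equation}\label{mainest}
\begin{aligned}
&\sup_{t'\le t}\|u(t')\|^2_{H^{1-s(t')}}
+\sup_{t'\le t}\|\D_tu(t')\|^2_{H^{-s(t')}}\\
&\quad+\int_0^t\Big(\|u(t')\|^2_{H^{1-s(t')+\ml}}
+\|\D_tu(t')\|^2_{H^{-s(t')+\ml}}\Big)dt'\\
&\le K\Big\{\|u_0\|^2_{H^{1-\theta}}+\|u_1\|^2_{H^{-\theta}}
+\Big(\int_0^t\|f_1(t')\|_{H^{-s(t')}}dt'\Big)^2\\
&\hspace{45mm}+\int_0^t\|f_2(t')\|^2_{H^{-s(t')-\ml}}dt'\Big\}.
\end{aligned}
\end{equation}
One can take $\lambda=K_0A_{LL}/\min\{\delta_0,\delta_1\}$, where $K_0$
depends only on $n$, $\theta$, $\theta_1$ and $A_{L^\infty}/\delta_0$.
\end{theo}

In this class, \eqref{Horm} gives $u\in H^{1-\theta_1}(Q)$, and
$f\in L^1H^{-\theta_2}$ for every $\theta_2>\theta_1$. So \eqref{Cauchy} has
the meaning given above, and uniqueness is a case of Theorem~\ref{Uniq}.

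\section{The heat flow and LL coefficients}

In this section $s$ ranges over a compact interval $I\subset\,]0,1[$, and $C$
denotes constants depending only on $n$ and $I$. We write
$J_\eps=e^{\eps\Delta_x}$ for $0<\eps\le1$, and we use the obvious relations
\begin{equation}\label{ell}
\ell(\mu\eps)\le\ell(\mu)\ell(\eps),\qquad\ell(1/\mu)=\ell(\mu),\qquad
\|J_\eps\|_{L^2\to H^1}\le C\eps^{-1/2}.
\end{equation}

\subsection{Norms of negative order}

\begin{lem}\label{norm}
Uniformly for $s\in I$ and $m\in\{-1,0,1\}$,
\[
\|w\|^2_{H^{-s+\mml}}\approx
\int_0^1\eps^s\ell(\eps)^m\|J_\eps w\|^2_{L^2}\de .
\]
\end{lem}

\begin{proof}
Let $N=\la\xi\ra^2$. On the Fourier side, the right-hand side has the weight
\[
\int_0^1\eps^s\ell(\eps)^me^{-2\eps|\xi|^2}\de\approx
N^{-s}\int_0^N\mu^{s-1}\ell(\mu/N)^me^{-2\mu}d\mu .
\]
By \eqref{ell}, the ratio $\ell(\mu/N)/\ell(N)$ lies between $1/\ell(\mu)$
and $\ell(\mu)$. Since $N\ge1$ and $s>0$, the weight is comparable to
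$N^{-s}\ell(N)^m$.
\end{proof}

\subsection{The commutator}

For a bounded LL function $a$ on $\RR^{1+n}$, put
\[
a^\eps=e^{\eps(\D_t^2+\Delta_x)}a .
\]
This is an average of translates of $a$, so it keeps the upper and lower
bounds of $a$. Let $\Gamma$ be the heat kernel of $\RR^{1+n}$ at time $1$.
For a multi-index $\kappa\ne0$,
\[
\D^\kappa a^\eps(y)=\eps^{-|\kappa|/2}\int\D^\kappa\Gamma(z)
\big(a(y-\sqrt\eps z)-a(y)\big)dz .
\]
The difference is at most $\|a\|_{LL}\sqrt\eps\,\ell(\eps)\,|z|\ell(|z|)$ in
modulus, whence
\begin{equation}\label{aeps}
|\na_{t,x}a^\eps|+\sqrt\eps\,|\D_t^2a^\eps|\le C\|a\|_{LL}\,\ell(\eps).
\end{equation}
Fix $t$, and for $w\in H^{-s}(\RR^n)$ define
\[
R_\eps(a,w)=J_\eps(aw)-a^\eps J_\eps w .
\]

\begin{prop}\label{comm}
For $s\in I$ and $w\in H^{-s+\ml}$,
\begin{equation}\label{commest}
\int_0^1\frac{\eps^s}{\ell(\eps)}\|R_\eps(a,w)\|^2_{H^1}\de
\le C\|a\|^2_{LL}\|w\|^2_{H^{-s+\ml}} .
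\end{equation}
\end{prop}

\begin{proof}
For fixed $\eps$, the map $w\mapsto R_\eps(a,w)$ is continuous from $H^{-s}$
to $H^1$. By density and Fatou's lemma we may thus assume that $w\in L^2$.

Differentiate $J_{\eps-\tau}(a^\tau J_\tau w)$ with respect to $\tau$. The
terms containing $\Delta_xa^\tau$ or $\Delta_xJ_\tau w$ cancel, and
integration from $0$ to $\eps$ gives
\begin{equation}\label{Duh}
R_\eps(a,w)=\int_0^\eps J_{\eps-\tau}
\big(2\na a^\tau\cdot\na J_\tau w-(\D_t^2a^\tau)J_\tau w\big)d\tau .
\end{equation}
Write $J_\tau=J_{\tau/2}J_{\tau/2}$, use \eqref{ell} and \eqref{aeps}, and
set $\tau=\mu\eps$. This yields
\begin{align*}
\|R_\eps(a,w)\|_{H^1}
&\le C\|a\|_{LL}\int_0^\eps
\frac{\ell(\tau)\,\|J_{\tau/2}w\|_{L^2}}{\sqrt{\tau(\eps-\tau)}}\,d\tau\\
&\le C\|a\|_{LL}\,\ell(\eps)\int_0^1
\frac{\ell(\mu)\,\|J_{\mu\eps/2}w\|_{L^2}}{\sqrt{\mu(1-\mu)}}\,d\mu .
\end{align*}
Since $\ell(\eps)\le\ell(\mu\eps/2)$, a change of variable and
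Lemma~\ref{norm} show that
\[
\int_0^1\eps^s\ell(\eps)\|J_{\mu\eps/2}w\|^2_{L^2}\de
\le C\mu^{-s}\|w\|^2_{H^{-s+\ml}} .
\]
Now \eqref{commest} follows from Minkowski's inequality, because
\[
\int_0^1\ell(\mu)\,\mu^{-\frac{1+s}2}(1-\mu)^{-\frac12}d\mu<\infty
\qquad\text{for }s<1 .\qedhere
\]
\end{proof}

\section{Proof of the global theorems}

Dividing $L$ by $\delta_0$, we assume that $\delta_0=1$. We put
$\delta=\min\{1,\delta_1\}$ and $M=A_{LL}$. Let $I$ be the smallest interval
containing $\theta$, $\theta_1$, $1-\theta$ and $1-\theta_1$. It is a compact
subset of $]1-\alpha,\alpha[$, invariant under $s\mapsto1-s$.

The letter $K_0$ stands for constants depending only on $n$, $I$ and
$A_{L^\infty}$, and $K$ for constants which may also depend on $\alpha$, $M$,
$B$ and $\delta$. Of the coefficients in \eqref{AB} we use only the following
properties: $r$, $p$, $G$ are real, $G$ is symmetric, and
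\begin{equation}\label{bounds}
\begin{gathered}
\|r,p,G\|_{L^\infty}\le K_0,\quad\|r,p,G\|_{LL}\le K_0M,\quad
r\ge1/K_0,\quad G\ge\delta\,\mathrm{Id},\\
\|\beta_0,\beta_1,\beta_2,\beta_3\|_{C^\alpha}+\|\beta_4\|_{L^\infty}\le K .
\end{gathered}
\end{equation}

For pairs $U=(u,v)$, let $\|U\|$ be the norm of $H^1\times L^2$, and put
\[
\|U\|^2_{s,m}=\int_0^1\eps^s\ell(\eps)^m\|J_\eps U\|^2\de .
\]
By Lemma~\ref{norm}, this is an equivalent norm on
\[
\bE_{s,m}=H^{1-s+\mml}\times H^{-s+\mml}.
\]
For $s\in I$, both $s$ and $1-s$ are less than $\alpha$, so Lemma~\ref{prod}
gives
\begin{equation}\label{Bbound}
\|\cB U\|_{s,0}\le K\|U\|_{s,0}.
\end{equation}

\subsection{The energy for smoothed coefficients}

Let $\cA^\eps$ be the operator $\cA$ with coefficients $r^\eps$, $p^\eps$,
$G^\eps$, and let
\[
E_\eps(t,U)=\int_{\RR^n}\big(|u|^2+G^\eps\na u\cdot\na\bar u
+r^\eps|v|^2\big)dx .
\]
Since averaging preserves the pointwise bounds in \eqref{bounds},
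\begin{equation}\label{pos}
\delta K_0^{-1}\|U\|^2\le E_\eps(t,U)\le K_0\|U\|^2 .
\end{equation}
The next lemma is the classical energy inequality.

\begin{lem}\label{energy}
If $U\in W^{1,1}([0,T];H^2\times H^1)$, then for almost every $t$
\[
\frac d{dt}E_\eps(t,U)\le K_0\big(1+M\ell(\eps)\big)\|U\|^2
+K_0\|U\|\,\|\D_tU-\cA^\eps U\| .
\]
\end{lem}

\begin{proof}
By \eqref{aeps}, the first derivatives of the smoothed coefficients are
bounded by $K_0M\ell(\eps)$. This takes care of the terms in which $\D_t$
falls on $G^\eps$ or $r^\eps$. It remains to bound the real part of the
scalar product of $\cA^\eps U$ and $U$ for the form $E_\eps$. Omitting the
index $\eps$, this is
\[
\re\int\Big(\bar u\,(rv-p\cdot\na u)+G\na(rv-p\cdot\na u)\cdot\na\bar u
+r\bar v\dv(G\na u-pv)\Big)dx .
\]
The first term is at most $K_0\|U\|^2$. After an integration by parts, the
terms $G\na(rv)\cdot\na\bar u$ and $r\bar v\dv(G\na u)$ cancel in the real
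part. Integrating by parts in the two remaining terms, we obtain
\[
\re\int\Big(\sum_{j,k}\big(\tfrac12\dv(G_{j,k}\,p)\,\D_ju
-G_{j,k}\,\D_jp\cdot\na u\big)\D_k\bar u
+\tfrac12(p\cdot\na r-r\dv p)|v|^2\Big)dx ,
\]
which is at most $K_0M\ell(\eps)\|U\|^2$.
\end{proof}

\subsection{The estimate for weak solutions}

Let $s(t)=s(0)+\lambda t$ take its values in $I$ for $0\le t\le T$. We
consider data $U_0$ and $F=F_1+F_2$ such that
\[
\cD:=\|U_0\|^2_{s(0),0}+\Big(\int_0^T\|F_1\|_{s(t),0}\,dt\Big)^2
+\int_0^T\|F_2\|^2_{s(t),-1}\,dt<\infty ,
\]
and solutions of \eqref{syst}, in the sense of distributions, such that
\begin{equation}\label{class}
\int_0^T\|U\|^2_{s(t),1}\,dt<\infty .
\end{equation}
For such a solution $\D_tU\in L^1H^{-2}$. Hence $U(t)$ is defined for every
$t$, and $J_\eps U\in W^{1,1}([0,T];H^k)$ for every $k$.

\begin{prop}\label{apriori}
There are constants $\lambda=K_0M/\delta$ and $K$, depending on the
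coefficients only through \eqref{bounds}, such that every solution of
\eqref{syst} with $U(0)=U_0$ which satisfies \eqref{class} obeys
\begin{equation}\label{est}
\sup_{t\le T}\|U(t)\|^2_{s(t),0}+\int_0^T\|U\|^2_{s(t),1}\,dt\le K\cD .
\end{equation}
Moreover, $U\in C^0([0,t_0];\bE_{s(t_0),0})$ for every $t_0\le T$.
\end{prop}

\begin{proof}
{\bf a)} The function $U_\eps=J_\eps U$ satisfies
\[
\D_tU_\eps-\cA^\eps U_\eps=Z_\eps+J_\eps(\cB U+F_1+F_2),
\]
where
\[
Z_\eps=\Big(R_\eps(r,v)-R_\eps(p,\na u),\ \
\dv\big(R_\eps(G,\na u)-R_\eps(p,v)\big)\Big).
\]
By Proposition~\ref{comm}, for almost every $t$,
\begin{equation}\label{Z}
\int_0^1\frac{\eps^{s(t)}}{\ell(\eps)}\|Z_\eps\|^2\de
\le K_0M^2\|U\|^2_{s(t),1}.
\end{equation}

{\bf b)} Fix $\eps$ and write $\ell=\ell(\eps)$. For $\gamma>0$, the weight
$W=e^{-(\gamma+\lambda)t}\eps^{s(t)}$ satisfies
$\D_tW=-(\gamma+\lambda\ell)W$. Lemma~\ref{energy} and the inequality
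$2xy\le x^2+y^2$ give, for $E=E_\eps(t,U_\eps)$,
\[
\frac d{dt}(WE)+(\gamma+\lambda\ell)WE
\le K_0W\big(\|U_\eps\|\,\|J_\eps F_1\|+N_\eps\big),
\]
\[
N_\eps=(1+M\ell)\|U_\eps\|^2+\|J_\eps\cB U\|^2
+\frac{\|Z_\eps\|^2+\|J_\eps F_2\|^2}{M\ell}.
\]
Introduce the finite quantities
\[
S_\eps=\max_{t\le T}W^{1/2}\|U_\eps\|,\qquad
Y_\eps=\int_0^TW^{1/2}\|J_\eps F_1\|\,dt .
\]
Integrating in time and using \eqref{pos}, we get
\[
\delta S_\eps^2+\delta\int_0^T(\gamma+\lambda\ell)W\|U_\eps\|^2dt
\le K_0\Big(\eps^{s(0)}\|J_\eps U_0\|^2+S_\eps Y_\eps
+\int_0^TWN_\eps\,dt\Big).
\]

{\bf c)} Bound $K_0S_\eps Y_\eps$ by $\frac\delta2S_\eps^2+KY_\eps^2$, and
integrate over $]0,1]$ with respect to $d\eps/\eps$. By Minkowski's
inequality, $\int_0^1Y_\eps^2\,d\eps/\eps\le\cD$. With \eqref{Bbound} and
\eqref{Z}, we arrive at
\begin{multline*}
\frac\delta2\int_0^1S_\eps^2\de+\delta\int_0^Te^{-(\gamma+\lambda)t}
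\big(\gamma\|U\|^2_{s(t),0}+\lambda\|U\|^2_{s(t),1}\big)dt\\
\le K\cD+\int_0^Te^{-(\gamma+\lambda)t}
\big(K\|U\|^2_{s(t),0}+K_0M\|U\|^2_{s(t),1}\big)dt .
\end{multline*}
Here $K$ and $K_0$ do not depend on $\gamma$ or $\lambda$. We choose
\[
\lambda=2K_0M/\delta,\qquad\gamma=K/\delta .
\]
The last integral is finite by \eqref{class}, so it is absorbed by the
left-hand side. Since $\lambda T\le1$, the exponential is bounded from below
by a constant $1/K$. Therefore
\begin{equation}\label{supin}
\int_0^1\max_{t\le T}\big(\eps^{s(t)}\|J_\eps U(t)\|^2\big)\de
+\int_0^T\|U\|^2_{s(t),1}\,dt\le K\cD .
\end{equation}
This contains \eqref{est}. Finally, each $J_\eps U$ is continuous in $t$, and
$\eps^{s(t_0)}\le\eps^{s(t)}$ for $t\le t_0$. The continuity of $U$ in
$\bE_{s(t_0),0}$ thus follows from \eqref{supin} by dominated convergence.
\end{proof}

\subsection{Uniqueness and existence}

\begin{proof}[Proof of Theorem~\ref{Uniq}]
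We may assume that $\rho<\alpha$. By Lemma~\ref{traces}, $U=(u,v)$ belongs to
$L^2([0,T];\bE_{1-\rho,0})$, and it solves \eqref{syst} with $F=0$ and
$U(0)=0$. Choose $1-\rho<\theta<\theta_1<\alpha$ and
$s(t)=\theta+\lambda t$. Then \eqref{class} holds up to the time
$\min\{T,(\theta_1-\theta)/\lambda\}$, and \eqref{est} shows that $U$
vanishes up to that time. Restarting from there finitely many times, we
cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $\lambda$ as in Proposition~\ref{apriori}; before the normalization
$\delta_0=1$, this is the value announced in the theorem. Put
\[
U_0=(u_0,\,u_1+c_0(0)u_0),\qquad F_1=(0,f_1),\qquad F_2=(0,f_2).
\]
By Lemma~\ref{prod}, $\cD$ is bounded by the right-hand side of
\eqref{mainest} at $t=T$.

{\bf a)} \emph{The transposed system has the same form.} For $U=(u,v)$ and
$\Phi=(\phi,\psi)$, the antisymmetric bilinear form
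\[
\{U,\Phi\}=\int(u\psi-v\phi)\,dx
\]
puts $\bE_{s,m}$ in duality with $\bE_{1-s,-m}$. The expression
\[
\{\cA U,\Phi\}=\int\big(rv\psi+G\na u\cdot\na\phi
-\psi\,p\cdot\na u-v\,p\cdot\na\phi\big)dx
\]
is symmetric in $U$ and $\Phi$, so that $\{\cA U,\Phi\}=-\{U,\cA\Phi\}$.
Likewise $\{\cB U,\Phi\}=-\{U,\cB'\Phi\}$, where $\cB'$ has the form
\eqref{AB} with the coefficients
$(-\beta_1,-\beta_0,-\beta_3,-\beta_2,\beta_4)$. By Lemma~\ref{prod}, these
identities hold for $U\in\bE_{s,0}$, $s\in I$, and $\Phi\in C_0^\infty$.

Put $P'=\D_t-\cA-\cB'$, and let $\Phi\in C_0^\infty([0,T[\,\times\RR^n)$. The
function $(\phi,-\psi)(T-t)$ vanishes at $t=0$ and solves a system
\eqref{syst} whose source is $P'\Phi(T-t)$, up to signs. Its coefficients are
those of $P'$, reflected in time, with $p$ and the two diagonal coefficients
of $\cB'$ changed into their opposites. They still satisfy \eqref{bounds}.
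The exponent $1-s(T-t)$ has slope $\lambda$ and stays in $I$. Hence
Proposition~\ref{apriori} gives
\begin{equation}\label{dual}
\sup_{t\le T}\|\Phi(t)\|^2_{1-s(t),0}+\int_0^T\|\Phi\|^2_{1-s(t),1}\,dt
\le K\int_0^T\|P'\Phi\|^2_{1-s(t),-1}\,dt .
\end{equation}

{\bf b)} \emph{Solution of the system.} By \eqref{dual}, the linear form
\[
P'\Phi\longmapsto-\{U_0,\Phi(0)\}-\int_0^T\{F,\Phi\}\,dt
\]
is well defined, and bounded for the Hilbert norm on the right of
\eqref{dual}. The dual of that Hilbert space, for the pairing
$\int_0^T\{\cdot,\cdot\}\,dt$, is the space defined by \eqref{class}. The
Hahn--Banach theorem thus provides $U$ satisfying \eqref{class} and
\[
\int_0^T\big(\{U,P'\Phi\}+\{F,\Phi\}\big)dt+\{U_0,\Phi(0)\}=0
\]
for all $\Phi$ as above. Taking $\Phi$ supported in $t>0$, we see that $U$
solves \eqref{syst}. An integration by parts in $t$ then gives $U(0)=U_0$.

{\bf c)} \emph{Return to the equation.} Proposition~\ref{apriori} applies to
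$U$ on each interval $[0,t]$ with $t\le T$. The first equation of
\eqref{syst} reads
\[
\D_tu=rv-p\cdot\na u+\beta_0u .
\]
By Lemma~\ref{prod}, $\|\D_tu\|_{H^{-s(t)+\mml}}\le K\|U\|_{s(t),m}$ for
$m=0,1$. By the remarks after that lemma, $\D_tu$ inherits the continuity in
time of $U$. So $u$ belongs to the stated spaces and satisfies
\eqref{mainest}. Finally, \eqref{syst} means that $v=Xu+c_0u$ and $Lu=f$, and
$U(0)=U_0$ gives the initial conditions in \eqref{Cauchy}. Uniqueness follows
from Theorem~\ref{Uniq}.
\end{proof}

\section{The local problem}\label{local}

We now work under Assumption~\ref{assl}, and we may suppose that
$1-\alpha<s<\alpha$. The weak form of \eqref{maineq} shows that a smooth
change of variables preserves its form and the regularity of its
coefficients, provided that $L$ and $X_\Sigma$ are multiplied by the
Jacobian. Choose coordinates in which $\underline y=0$ and $\vp=t$, and
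change the sign of $L$ if necessary. Then $L$ has the form \eqref{eq1},
$X_\Sigma=X$, and \eqref{hyp} holds on a small closed ball centered at $0$.

Compose the continuous coefficients with the nearest point projection onto
this ball, and extend $d$ by zero. This gives an operator $L^\sharp$ which
satisfies \eqref{cf1}--\eqref{hyp} on $\RR^{1+n}$ and agrees with $L$ on the
ball.

Let $u\in H^s(\Omega_+)$ with $Lu\in L^2$, and let $\chi$ be a smooth cut-off
supported in the ball. Then $L^\sharp(\chi u)=\chi Lu+[L,\chi]u$ belongs to
$H^{s-1}(Q)$. Lemma~\ref{traces} and \eqref{syst} show that, near the origin,
\begin{equation}\label{locreg}
u\in L^2H^s_{loc},\qquad v,\ \D_tu\in L^2H^{s-1}_{loc},\qquad
\D_tv\in L^2H^{s-2}_{loc}.
\end{equation}
By \eqref{Lions}, $u$ and $Xu=v-c_0u$ have traces in $H^{s-\frac12}_{loc}$
and $H^{s-\frac32}_{loc}$ respectively. This gives \eqref{CP} its meaning.

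\subsection{Proof of local existence}

Put $\theta=1-s$, choose $\theta_1\in\,]\theta,\alpha[$, and let
$s'=1-\theta_1$. Let $T$ be the time given by Theorem~\ref{mainthm} for
$L^\sharp$. Take for $\Omega'$ a ball centered at $0$, contained in
$\{|t|<T\}$, on which $L=L^\sharp$ and which meets $\Sigma$ inside $\omega$.
Extend $(u_0,u_1)$ to an element of $H^s(\RR^n)\times H^{s-1}(\RR^n)$, and
extend $f$ by zero. Theorem~\ref{mainthm} gives a solution in $H^{s'}(Q)$.
Its restriction to $\Omega'_+$ proves Theorem~\ref{Th1}.

\subsection{Proof of local uniqueness}

Let $u$ be as in Theorem~\ref{Th2}. Near the origin, $U=(u,v)$ satisfies
\eqref{locreg} and solves \eqref{syst} with $F=0$ and $U(0)=0$. Since $\cA$
and $\cB$ act at fixed $t$, the extension of $U$ by zero to $t<0$ solves the
same system. By \eqref{Horm}, the extended function $u$ is of class $H^s$ in
a full neighborhood of the origin, and $Lu=0$ there.

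Now make the Holmgren change of variables $t'=t+|x|^2$, $x'=x$. As $dt'=dt$
at the origin, the transformed operator satisfies \eqref{hyp} on a small
ball. We choose this ball inside the neighborhood just found, and extend the
operator from it to an operator $L^\sharp$ as before. The function $u$ is
supported in $\{t'\ge|x'|^2\}$, and for small $\tau>0$ the compact set
$\{|x'|^2\le t'\le\tau\}$ lies in the interior of the ball. Extended by zero,
$u$ therefore belongs to $H^s(]-\tau,\tau[\,\times\RR^n)$, solves
$L^\sharp u=0$, and vanishes for $t'<0$. Theorem~\ref{Uniq}, with initial
time $-\tau$, gives $u=0$ for $t'<\tau$. This proves Theorem~\ref{Th2}.

\end{document}
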